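# A direct proof of Hori–Vafa mirror symmetry for punctured surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pascaleff and Sibilla proved that the category of matrix factorizations of a toric Calabi–Yau threefold is equivalent to the topological Fukaya category of its mirror curve. We give a short proof that needs no pair-of-pants gluing theorem for Fukaya categories. We cut the curve into quadrilaterals along monotone arcs and attach to each arc a matrix factorization that is locally of rank at most one. One Mayer–Vietoris sequence then gives the morphisms, the relations and generation.

## 1. Introduction

Let $k$ be a field and $\mathcal T$ a unimodular triangulation of a lattice polygon. The cones over $\mathcal T$, placed at height one, form the fan of a smooth toric Calabi–Yau threefold $X$. The height function defines $W:X\to\mathbb A^1$.

The mirror curve $\Sigma$ is the oriented surface glued from one pair of pants $S_\tau$ for each triangle $\tau$, with one circle (*cuff*) $c_e$ for each edge $e$. We draw its punctures as boundary circles. All dg categories are $k$-linear and $\mathbb Z/2$-graded. As in [PS], equivalence means Morita equivalence.

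**Theorem.** $\mathrm{Fuk}^{top}(\Sigma)\simeq \mathrm{MF}(X,W)$.

### Previous work

In characteristic zero this is the main theorem of Pascaleff and Sibilla [PS, Theorem 1.1]. They prove a gluing theorem for closed covers of skeleta. They then induct from the known case of the pair of pants, changing the skeleton at each step.

For the wrapped Fukaya category, punctured spheres were treated in [AAEKO], and all genera by Lee [Le] through Floer-theoretic gluing. Bocklandt [B1] proved a version with noncommutative mirrors. Later work includes Floer-theoretic mirror functors [CHL], higher-dimensional results [GS], and an orbifold version based on the gluing theorem of [PS], due to Bai and Fang [BF].

Most recently, Pascaleff [Pa] gave a local-to-global proof for open Riemann surfaces by Zariski descent. Its local input is the pair of pants with its restrictions to the boundary annuli. (I have seen only excerpts of [Pa].)

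### What is new

The contribution is the proof. A proof by pants decomposition has three substantial parts:

1. a descent theorem for Fukaya categories;
2. mirror symmetry for the pair of pants;
3. a comparison of the restriction functors on the two sides.

We use none of these. We work with a single skeleton and never restrict or localize a Fukaya category. No Floer theory, $A_\infty$ deformation theory or Knörrer periodicity is needed.

The main idea is the choice of arcs in §4. Each arc crosses each pair of pants at most once, and always upward. Only two local objects then occur, all morphisms between them are even, and the Mayer–Vietoris map is triangular. The proof gives the equivalence explicitly on generators. It works in every characteristic and does not require $\mathcal T$ to be regular.

Several ingredients have precedents. Mapping out of $\mathrm{Fuk}^{top}$ by specifying exact triangles is the viewpoint of [DK]. Boundary paths as a basis of morphisms appear in [B1, HKK], arcs as leaves of a foliation in [HKK, B2], and the computation of morphisms cuff by cuff in [Le].

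### Quoted results

We use the definition of $\mathrm{Fuk}^{top}(\Sigma)$, including its independence of the skeleton [DK]. It is recalled in §2. We also use two general facts.

For $U\subset X$ open, a *factorization* is a pair of maps $M_1\to M_0\to M_1$ of quasi-coherent sheaves whose two composites are $W$. Let $\mathcal D(U)$ be their homotopy category modulo the thick subcategory generated by totalizations of short exact sequences.

**(F1)** ([LP, §2], [EP, §2].) The category $\mathcal D(U)$ is the homotopy category of the dg category of injective factorizations. It has termwise direct sums and is compactly generated by the locally free factorizations of finite rank. These span the full dg subcategory $\mathrm{MF}(U,W)$. For affine $U$, morphisms out of them are computed by the ordinary Hom complex.

**(F2)** ([N, Theorem 2.1].) In a compactly generated triangulated category, a set of compact objects with zero right orthogonal split-generates the compact objects.

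## 2. Recognizing the topological Fukaya category

Suppose the boundary circles of $\Sigma$ are divided into *bottom* and *top* circles. Suppose also that disjoint arcs, each running from bottom to top, cut $\Sigma$ into *quadrilaterals*. A quadrilateral is a disc bounded by four *sides*, which lie along arcs, alternating with four *corners*, which are segments of $\partial\Sigma$.

A *chord* of an oriented surface is a nonconstant path that runs along the boundary in the positive direction, from an arc to an arc. It may wind several times. Every chord of $\Sigma$ is uniquely a concatenation of corners.

In the homotopy category of a pretriangulated dg category, call a cycle of even morphisms
$$A_0\xrightarrow{a_0}A_1\xrightarrow{a_1}A_2\xrightarrow{a_2}A_3\xrightarrow{a_3}A_0$$
an *exact quadrangle* if there are exact triangles
$$A_0\xrightarrow{a_0}A_1\xrightarrow{f}C\xrightarrow{g}A_0[1],\qquad C\xrightarrow{f'}A_2\xrightarrow{a_2}A_3\xrightarrow{g'}C[1]$$
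with $a_1=f'f$ and $a_3=g[1]\,g'$.

The universal example lies in the perfect dg category $\mathcal E$ generated by the quiver $P_1\xrightarrow{f}P_2\xrightarrow{f'}P_3$. It has $C=P_2$ and
$$A_0=\operatorname{cone}(f)[1],\quad A_1=P_1,\quad A_2=P_3,\quad A_3=\operatorname{cone}(f').$$
These four objects generate $\mathcal E$. The space $\operatorname{Hom}^*(P_i,P_j)$ is $k$ for $i\le j$ and zero otherwise. It follows that the four identities and the four $a_i$ form a basis of $\bigoplus_{i,j}\operatorname{Hom}^*(A_i,A_j)$. Every exact quadrangle is isomorphic to the image of this one under a functor, obtained by choosing cocycles that represent $f$ and $f'$.

The graph dual to the arcs is a skeleton of $\Sigma$. By definition ([DK], see also [D, §3]), $\mathrm{Fuk}^{top}(\Sigma)$ is the homotopy colimit over this graph, with a copy of $\mathcal E$ for each quadrilateral and the one-object category $k$ for each arc. Equivalently, it is the homotopy pushout of
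$$\coprod_{\text{arcs}}k\ \longleftarrow\ \coprod_{\text{sides}}k\ \longrightarrow\coprod_{\text{quadrilaterals}}\mathcal E. \tag{1}$$

The right-hand map sends the sides of each quadrilateral, in cyclic order, to $A_0,\dots,A_3$, and any side may be taken first. Indeed, in [DK] the side oriented from corner $i$ to corner $j$ goes to an object $E_{ij}$. Here $E_{ij}=\operatorname{cone}(P_i\to P_j)$ for $i<j$, with $P_0=0$, and $E_{ji}=E_{ij}[1]$. Orient the arcs upward. The sides then go either to $E_{21},E_{01},E_{03},E_{23}$, which are $A_0,\dots,A_3$, or to the shifts of all four. In the second case we apply the autoequivalence $[1]$ of $\mathcal E$.

We take each $a_i$ to run along its corner in the positive direction. The opposite convention reverses the orientation of $\Sigma$, which does not change its oriented homeomorphism type.

**Lemma 1.** *In a pretriangulated dg category, choose an object $E_\alpha$ for each arc, and a class $a_\gamma\in\operatorname{Hom}^0(E_\alpha,E_\beta)$ for each corner $\gamma$ from $\alpha$ to $\beta$. Define $a_\gamma$ for all chords by composition. Assume:*

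1. *The $a_\gamma$, for chords $\gamma$ from $\alpha$ to $\beta$, together with the identity if $\alpha=\beta$, form a basis of $\operatorname{Hom}^*(E_\alpha,E_\beta)$.*
2. *The corners of each quadrilateral give an exact quadrangle, up to signs.*

*Then $\mathrm{Fuk}^{top}(\Sigma)$ is equivalent to the full dg subcategory on the $E_\alpha$.*

*Proof.* Each corner lies in only one quadrilateral, so we may absorb the signs. By assumption 2 and the universal property of (1), there is a functor sending arcs to the $E_\alpha$ and corners to the $a_\gamma$. By assumption 1, it suffices to show that identities and chords also form a basis of the morphisms between arcs in $\mathrm{Fuk}^{top}(\Sigma)$.

Replace $\mathcal E$ in (1) by a semi-free resolution $\mathcal Q$ of its full subcategory on $A_0,\dots,A_3$, with the same four objects. All three categories are now cofibrant and the right-hand map is a cofibration. So the ordinary pushout computes the homotopy pushout. As a graded category, it is free on the generators of the copies of $\mathcal Q$, with the two sides of each arc identified.

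Cut a path of generators wherever it passes from one side of an arc to the other, and filter by the number of pieces. The differential does not increase this number. Put $\overline{\mathcal Q}=\mathcal Q/\langle\text{identities}\rangle$, a quotient of complexes. The $m$-th graded piece is a sum of $m$-fold tensor products of Hom complexes of $\overline{\mathcal Q}$, in which each factor begins on the side opposite to where the previous one ends.

The cohomology of $\overline{\mathcal Q}$ has the four corners as a basis. By the Künneth formula, the cohomology of the $m$-th graded piece has as a basis the chords made of $m$ corners. These classes lift to products of cocycles, so all connecting maps of the filtration vanish. This gives the required basis. ∎

## 3. Matrix factorizations

### One chart

Let $R=k[x,y,z]$ and $W=xyz$. For $ab=W$, write $\{a,b\}$ for the factorization $M_1=R\xrightarrow{a}M_0=R\xrightarrow{b}M_1$. Write even morphisms as pairs $(f_0,f_1)$. Put
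$$K=\{x,yz\},\qquad L=\{xy,z\},\qquad u=(y,1):K\to L,\qquad w=(1,y):L\to K.$$
Both $uw$ and $wu$ are multiplication by $y$.

**Lemma 2.**

*(a) There are no odd morphisms among $K$ and $L$, and*
$$\operatorname{End}K=R/(x,yz),\qquad \operatorname{End}L=R/(xy,z),$$
$$\operatorname{Hom}(K,L)=R/(x,z)\cdot u,\qquad \operatorname{Hom}(L,K)=R/(x,z)\cdot w.$$

*(b) Up to sign, the following is an exact quadrangle:*
$$K\xrightarrow{u}L\xrightarrow{x}L\xrightarrow{w}K\xrightarrow{z}K. \tag{2}$$

*(c) An object of $\mathcal D(\mathbb A^3)$ that is right orthogonal to $K$ and $L$ is zero.*

*Proof.* (a) An even map $\{a,b\}\to\{a',b'\}$ is closed exactly when $f_0a=a'f_1$. It is then a boundary exactly when $f_0\in(a',b)$. So, in terms of ideal quotients, $\operatorname{Hom}^0=(a':a)/(a',b)$. Shifting the target gives $\operatorname{Hom}^1=(b':a)/(b',b)$. Substituting gives the claims.

(b) The cone of $u$ has generators $n_0,n_1$ from $L$ and $m_0,m_1$ from $K$, with
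$$dm_1=n_1-xm_0,\qquad dm_0=y(n_0-zm_1).$$
It is the direct sum of the contractible span of $m_1,dm_1$ and the span of $m_0,\ n_0-zm_1$, which is $J=\{y,xz\}$. This gives the first exact triangle below. Exchanging $x$ and $y$ gives the second:
$$K\xrightarrow{u}L\xrightarrow{(1,x)}J\xrightarrow{(-z,1)}K[1],\qquad J\xrightarrow{(x,1)}L\xrightarrow{w}K\xrightarrow{(-z,1)}J[1].$$
The composite $L\to J\to L$ is $x$, and the composite $K\to J[1]\to K$ is $-z$.

(c) A locally free factorization $M$ of finite rank maps onto the module $G=\operatorname{coker}(M_1\to M_0)$, placed in even degree, with contractible kernel. So $M\cong G$ in $\mathcal D(\mathbb A^3)$. The quotients of $G\supset xG\supset xyG\supset0$ have finite free resolutions over the polynomial rings $R/x$, $R/y$ and $R/z$. Finally, $R/x\cong K$, $R/y\cong\operatorname{cone}(u)$ and $R/z\cong L[1]$. Now apply (F1). ∎

### Mayer–Vietoris

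Each triangle $\tau$ gives a chart $U_\tau\cong\mathbb A^3$ of $X$. It has one coordinate for each vertex of $\tau$, and $W$ is their product. For an edge $e$ of $\tau$, the chart $U_e\subset U_\tau$ is obtained by inverting the coordinate $t_{\tau,e}$ of the opposite vertex.

The monomial $t_{\tau,e}$ corresponds to the primitive affine function that vanishes on $e$ and is positive on the rest of $\tau$. Hence
$$t_{\sigma,e}\,t_{\tau,e}=1\qquad\text{if } e=\sigma\cap\tau. \tag{3}$$
Write $\operatorname{Hom}_\tau$ and $\operatorname{Hom}_e$ for morphisms between restrictions to $U_\tau$ and $U_e$.

**Lemma 3.** *(a) For $E,M\in\mathcal D(X)$ there is a natural long exact sequence*
$$\cdots\to\operatorname{Hom}^i(E,M)\to\bigoplus_\tau\operatorname{Hom}^i_\tau(E,M)\xrightarrow{\ \delta\ }\bigoplus_{e\text{ interior}}\operatorname{Hom}^i_e(E,M)\to\cdots,$$
*where $\delta$ takes differences of restrictions. In particular, an object that vanishes on every $U_\tau$ is zero.*

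*(b) Any objects $E^\tau\in\mathcal D(U_\tau)$, with isomorphisms between their restrictions over the interior edges, come from an object of $\mathcal D(X)$.*

*Proof.* The inclusion $j$ of an affine open set is an affine morphism. So $j^*$ and $j_*$ are exact and act termwise as adjoint functors on the categories $\mathcal D$.

If $U\subset U_\tau$ is obtained by inverting at least two coordinates, then $K$ and $L$ vanish on $U$. Lemma 2(c) gives $j_*M=0$ for every $M\in\mathcal D(U)$, so $\mathcal D(U)=0$. This applies to every intersection of two or more distinct charts $U_\tau$, except the $U_e$. The finite Čech resolution of $M$ therefore reduces to an exact triangle
$$M\to\bigoplus_\tau j_*(M|_{U_\tau})\to\bigoplus_{e\text{ interior}} j_*(M|_{U_e})\to M[1].$$
Applying $\operatorname{Hom}(E,-)$ gives (a).

For (b), let $E^e$ be the common restriction to $U_e$, and let $E$ be the fibre of the difference map $\bigoplus j_*E^\tau\to\bigoplus j_*E^e$. On $U_\tau$, the term of each neighbouring triangle maps isomorphically to the term of the shared edge. All remaining terms except $E^\tau$ vanish. So the projections $E|_{U_\tau}\to E^\tau$ are isomorphisms. By construction they are compatible with the given isomorphisms on the $U_e$. ∎

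## 4. The arcs

**Ordering the triangles.** Rotate the plane so that no edge of $\mathcal T$ is vertical. Each interior edge is then a top edge of one triangle and a bottom edge of another. There is a total order on the triangles in which the first of these always precedes the second.

This is a standard fact (cf. [GY]), proved as follows. For distinct triangles, write $\sigma\prec\tau$ if some vertical line meets both interiors, with $\sigma$ lower. By convexity, $\sigma$ is then lower on every such line. In a shortest cycle of $\prec$, take a triangle whose rightmost point is furthest to the left. A vertical line just left of that point meets this triangle and both its neighbours in the cycle. So the triangle can be omitted, a contradiction. Hence $\prec$ extends to a total order $<$.

**One pair of pants.** Let $p,q,r$ be the vertices of $\tau$ from left to right, and let $x,y,z$ be the corresponding coordinates on $U_\tau$. Either $pr$ is the top edge and $pq,qr$ are the bottom edges, or the reverse.

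Build $S_\tau$ from two squares, the *$K$-band* and the *$L$-band*, each foliated by vertical segments. Divide their vertical sides at mid-height. In the half (top or bottom) corresponding to $pr$, glue the right side of each band to the left side of the other. In the other half, glue the right side of each band to its own left side.

The result is an oriented pair of pants. The glued sides form its *seam*, which consists of four arms running from a central point to the boundary. Moving positively along $\partial S_\tau$ past the end of an arm takes us from band $K$ to $L$, from $L$ to $L$, from $L$ to $K$, or from $K$ to $K$. *Label* these four arms by the morphisms $u,x,w,z$ of (2), respectively. The cuffs are matched with the edges as follows.

| edge $e$ | bands meeting $c_e$ | labels on $c_e$ | $t_{\tau,e}$ |
|---|---|---|---|
| $pq$ | $K$ | $z$ | $z$ |
| $qr$ | $L$ | $x$ | $x$ |
| $pr$ | $K,\ L$ | $u,\ w$ | $y$ |

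**The surface.** Assemble $\Sigma$ by attaching the $S_\tau$ in increasing order, gluing cuffs so as to preserve the left-to-right direction. When $S_\tau$ is attached, the upward prolongations of earlier seams reach its bottom cuffs in finitely many points. Rotate the gluing maps so that the new seam avoids these points.

A vertical leaf, followed upward, visits triangles in increasing order. So it meets each $S_\tau$ at most once. By our choice, no leaf joins two seams. The seams therefore prolong to disjoint *crosses*, each with two arms reaching the bottom boundary of $\Sigma$ and two reaching the top.

Every boundary circle meets a cross. So the complement of the crosses is a disjoint union of strips of parallel leaves, running from bottom to top. **Our arcs are one leaf from each strip.**

Cutting along the arcs leaves a thickening of each cross. This is a quadrilateral $Q_\tau$, with one corner at the end of each arm, so we are in the setting of §2. Read around $Q_\tau$, the labels of the arms form the cycle (2).

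**Paths and local morphisms.** For an arc $\alpha$, let $E_\alpha^\tau\in\mathcal D(U_\tau)$ be $K$ or $L$ if $\alpha$ runs through that band of $S_\tau$, and $0$ if $\alpha$ misses $S_\tau$. For a chord $\gamma$ of $S_\tau$ from $\alpha$ to $\beta$, let
$$\rho_\tau(\gamma):E^\tau_\alpha\to E^\tau_\beta$$
be the composite of the labels that $\gamma$ passes. Call $\gamma$ *short* if it misses the seam of $S_\tau$. In that case $\rho_\tau(\gamma)=\mathrm{id}$.

**Lemma 4.** *Let $\alpha,\beta$ be arcs through $S_\tau$, and let $e$ be an edge of $\tau$.*

*(a) The $\rho_\tau(\gamma)$, for chords $\gamma$ of $S_\tau$ from $\alpha$ to $\beta$, together with the identity if $\alpha=\beta$, form a basis of $\operatorname{Hom}^*(E_\alpha^\tau,E_\beta^\tau)$.*

*(b) On $U_e$, the object $E_\alpha^\tau$ vanishes unless $\alpha$ meets $c_e$, and a label vanishes unless it lies on $c_e$.*

*(c) On $U_e$, the map $\rho_\tau$ extends to all paths in $c_e$ between arcs, compatibly with concatenation and homotopy. The positive loop goes to $t_{\tau,e}$. The homotopy classes of paths in $c_e$ from $\alpha$ to $\beta$ give a basis of $\operatorname{Hom}_e^*(E^\tau_\alpha,E^\tau_\beta)$.*

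*Proof.* Compare with Lemma 2(a). Chords between different bands give $y^nu$ or $y^nw$, once for each $n\ge0$. Chords between two arcs of the $K$-band give $y^n$ and $z^n$, once for each $n\ge1$. If these two arcs are distinct, they bound a rectangle in the band. Exactly one end of the rectangle runs positively from $\alpha$ to $\beta$, and this short chord gives $1$. The $L$-band is the same with $x$ in place of $z$. This proves (a).

Parts (b) and (c) follow by inverting $t_{\tau,e}$ in Lemma 2(a). The labels on $c_e$ become invertible because their composite around $c_e$ is $t_{\tau,e}$. ∎

## 5. Proof of the theorem

We construct the data of Lemma 1, check its two assumptions, and prove generation.

### Step 1. The objects

Let $e=\sigma\cap\tau$ be an interior edge, and fix an arc $\alpha$ that meets $c_e$. Recall that $K\cong R/x$ and $L\cong R/xy$. By the table, both $E_\alpha^\sigma$ and $E_\alpha^\tau$ are isomorphic on $U_e$ to the structure sheaf of the toric divisor of the left endpoint of $e$. Choose an isomorphism $g_\alpha:E_\alpha^\sigma\to E_\alpha^\tau$ on $U_e$.

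For every arc $\beta$ that meets $c_e$, put
$$g_\beta=\rho_\tau(\gamma)\,g_\alpha\,\rho_\sigma(\gamma)^{-1},$$
where $\gamma$ is any path in $c_e$ from $\alpha$ to $\beta$. This does not depend on $\gamma$. Indeed, the loop that is positive for $S_\sigma$ is negative for $S_\tau$, so by (3) both $\rho_\sigma$ and $\rho_\tau$ send it to the same function.

By Lemma 3(b), these isomorphisms glue the local objects to an object $E_\alpha\in\mathcal D(X)$ for every arc $\alpha$. By construction, a path $\gamma$ in a cuff $c_e$ from $\alpha$ to $\beta$ defines the same morphism
$$[\gamma]\in\operatorname{Hom}^0_e(E_\alpha,E_\beta)$$
from either side of the cuff.

There are no odd morphisms among these objects on any $U_\tau$ or $U_e$. So Lemma 3(a) gives
$$\operatorname{Hom}^0(E_\alpha,E_\beta)=\ker\delta,\qquad \operatorname{Hom}^1(E_\alpha,E_\beta)=\operatorname{coker}\delta. \tag{4}$$

### Step 2. The corner morphisms

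Let $\gamma$ be a corner of $Q_\tau$ from $\alpha$ to $\beta$, at the end of the arm $\ell$. Between $S_\tau$ and $\gamma$, the arcs $\alpha$ and $\beta$ run on either side of $\ell$, through the same bands. Define $a_\gamma$ on the charts by
$$a_\gamma|_{U_\sigma}=\begin{cases}\text{the label of }\ell&\text{if }\sigma=\tau,\\ \mathrm{id}&\text{if }\sigma\ne\tau\text{ and }\ell\text{ runs through }S_\sigma,\\ 0&\text{otherwise.}\end{cases}$$

If $\ell$ meets $c_e$, each adjacent piece restricts on $U_e$ to $[\gamma_e]$, where $\gamma_e\subset c_e$ is the segment across $\ell$ parallel to $\gamma$. On all other $U_e$ the pieces restrict to zero, by Lemma 4(b). So (4) gives a morphism $a_\gamma:E_\alpha\to E_\beta$.

Since the arcs visit triangles in increasing order, these morphisms have the following property.

> **(∗)** The bottom corner morphisms of $Q_\tau$ are isomorphisms on $U_\sigma$ for $\sigma<\tau$, and zero for $\sigma>\tau$. The top corner morphisms are zero for $\sigma<\tau$, and isomorphisms for $\sigma>\tau$.

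For example, take a bottom corner and $\sigma<\tau$. Either $\ell$ runs through $S_\sigma$ and the morphism is the identity, or both arcs miss $S_\sigma$ and both objects vanish on $U_\sigma$.

### Step 3. Chords form a basis

Fix $\alpha$ and $\beta$. Let $\Omega$ be the set of chords from $\alpha$ to $\beta$ of all the pairs of pants $S_\tau$. An interior cuff receives opposite orientations from its two sides. Hence
$$\Omega=\Omega_{\rm int}\sqcup\Omega_\partial,$$
where $\Omega_{\rm int}$ is the set of *all* nonconstant homotopy classes of paths from $\alpha$ to $\beta$ in interior cuffs, and $\Omega_\partial$ is the set of chords of $\Sigma$ from $\alpha$ to $\beta$. Define
$$\pi:\bigoplus_\tau\operatorname{Hom}^0_\tau(E_\alpha,E_\beta)\to k\Omega_\partial$$
by restricting to the boundary edges and recording the coefficients of $[\gamma]$ for $\gamma\in\Omega_\partial$.

Suppose $\alpha\ne\beta$. By Lemma 4, $(\delta,\pi)$ is a linear map from $k\Omega$ to $k\Omega_{\rm int}\oplus k\Omega_\partial=k\Omega$. It acts as follows.

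- A chord $\gamma$ that is not short goes to $\pm\gamma$, by Lemma 4(b).
- A short chord $\gamma$ of $S_\tau$ is one end of a rectangle between $\alpha$ and $\beta$. The other end $\gamma'$ is negative for $S_\tau$. If $\gamma'$ lies in $\partial\Sigma$, then $\gamma$ goes to $\pm\gamma$. Otherwise $\gamma'$ is a chord of the next pair of pants, and $\gamma$ goes to $\pm\gamma\pm\gamma'$.

Iterating $\gamma\mapsto\gamma'$ moves always up or always down along $\alpha$, so it stops after a bounded number of steps. Thus $(\delta,\pi)$ is triangular with diagonal entries $\pm1$, and is bijective. By (4), $\operatorname{Hom}^1(E_\alpha,E_\beta)=0$, and $\pi$ identifies $\operatorname{Hom}^0(E_\alpha,E_\beta)$ with $k\Omega_\partial$.

If $\alpha=\beta$, there is one additional direct summand. It consists of the identities on the $m$ triangles and the $m-1$ interior edges that $\alpha$ visits. On it, $\delta:k^m\to k^{m-1}$ is onto, with kernel spanned by $\mathrm{id}_{E_\alpha}$.

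Finally, let $\gamma\in\Omega_\partial$. By Step 2, the composite $a_\gamma$ restricts to $[\gamma]$ on the boundary edge whose cuff contains $\gamma$, and to zero on the other boundary edges. So $\pi(a_\gamma)=\gamma$. This proves assumption 1 of Lemma 1.

### Step 4. The quadrangles are exact

Let $a_i:A_i\to A_{i+1}$, for $i\in\mathbb Z/4$, be the corner morphisms of $Q_\tau$. Number them so that they restrict to (2) on $U_\tau$, and adjust signs so that this restriction is exact. Choose exact triangles in $\mathcal D(X)$
$$A_0\xrightarrow{a_0}A_1\xrightarrow{f}C\xrightarrow{g}A_0[1],\qquad C'\xrightarrow{f'}A_2\xrightarrow{a_2}A_3\xrightarrow{g'}C'[1].$$
We need an isomorphism $\phi:C\to C'$ with
$$f'\phi f=a_1,\qquad (g\phi^{-1})[1]\,g'=a_3. \tag{5}$$

On $U_\tau$ a solution exists by Lemma 2(b). On $U_\sigma$ with $\sigma\ne\tau$, property (∗) leaves two cases.

- The maps $a_0,a_2$ are isomorphisms and $a_1=a_3=0$. Then $C=C'=0$.
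- The maps $a_1,a_3$ are isomorphisms and $a_0=a_2=0$. Then $C=A_1\oplus A_0[1]$ and $C'=A_2\oplus A_3[1]$. There are no odd morphisms among the $A_i$, so every $\phi$ is diagonal. Equation (5) says that $\phi=a_1\oplus a_3^{-1}[1]$.

In both cases there is exactly one solution. The same reasoning applies on $U_e$ for every interior edge $e$, since $e$ lies in some triangle $\sigma\neq\tau$. The local solutions therefore agree on all these $U_e$.

By Lemma 3(a), they come from a global morphism $\phi$. Its cone vanishes on every chart, so $\phi$ is an isomorphism. The equations (5) hold on every chart, so they hold globally by (4). This proves assumption 2 of Lemma 1.

### Step 5. Generation

Each $E_\alpha$ is compact by Lemma 3(a), because its restrictions to the finitely many charts are compact. Suppose that $\operatorname{Hom}^*(E_\alpha,M)=0$ for all $\alpha$. We show that $M=0$.

Put $H_\tau(\alpha)=\operatorname{Hom}_\tau^*(E_\alpha,M)$ and $H_e(\alpha)=\operatorname{Hom}_e^*(E_\alpha,M)$. For an edge $e$ of $\tau$, (F1) gives $H_e(\alpha)=H_\tau(\alpha)[t_{\tau,e}^{-1}]$.

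*Claim. The functor $\operatorname{Hom}^*_\tau(-,M)$ sends both bottom labels of $S_\tau$ to isomorphisms.*

We use descending induction on $\tau$. Let $\alpha$ be an arc through $S_\tau$. Say it visits $\tau_1<\dots<\tau_m$, with $\tau=\tau_i$, and put $e_j=\tau_j\cap\tau_{j+1}$. By Lemma 3(a), the difference map
$$\delta_n:\bigoplus_{j\le n}H_{\tau_j}(\alpha)\longrightarrow\bigoplus_{j<n}H_{e_j}(\alpha)$$
is bijective for $n=m$.

For $n>i$, the coordinate $t_{\tau_n,e_{n-1}}$ is a composite of bottom labels of $S_{\tau_n}$. By induction it acts invertibly on $H_{\tau_n}(\alpha)$. So $\delta_n$ maps $H_{\tau_n}(\alpha)$ isomorphically onto $H_{e_{n-1}}(\alpha)$, and the induced map of quotients is $\delta_{n-1}$. Taking $n=m,\dots,i+1$ in turn shows that $\delta_i$ is bijective.

A bottom corner morphism $E_\alpha\to E_\beta$ of $Q_\tau$ gives a commutative square between the bijections $\delta_i$ for $\beta$ and for $\alpha$. It acts summand by summand. By (∗), it is bijective on every summand except possibly $H_\tau$. Hence it is bijective on $H_\tau$ too. Its restriction to $U_\tau$ is the corresponding bottom label, so the claim follows.

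The same argument, turned upside down, applies to the top labels. So $\operatorname{Hom}^*_\tau(-,M)$ sends all four maps in (2) to isomorphisms. But $xu=0$ by Lemma 2(a). Therefore
$$\operatorname{Hom}^*_\tau(K,M)=\operatorname{Hom}^*_\tau(L,M)=0$$
for every $\tau$. Lemmas 2(c) and 3(a) give $M=0$.

By (F1) and (F2), the $E_\alpha$ and $\mathrm{MF}(X,W)$ both split-generate the compact objects of $\mathcal D(X)$. So the full dg subcategory on the $E_\alpha$ is Morita equivalent to $\mathrm{MF}(X,W)$. By Lemma 1, it is also equivalent to $\mathrm{Fuk}^{top}(\Sigma)$. ∎
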